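# Extremal solutions and the positive Cauchy problem for left-invariant hypoelliptic operators with drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a separation principle for nonnegative ancient solutions of left-invariant Hörmander equations with arbitrary drift on nilpotent groups. It requires neither the right-invariance hypothesis nor the Harnack hypothesis of Kogoj, Pinchover and Polidoro. It yields a necessary and sufficient growth condition for a solution to be a mixture of explicit exponentials. For doubly homogeneous operators, all solutions are such mixtures if and only if the operator is controllable. We also prove uniqueness for the positive Cauchy problem on any connected Lie group under a quadratic growth condition on the drift, and show that uniqueness can fail without it.

## 1. Introduction

### Setting

Let $G$ be a connected Lie group with identity $o$ and Lie algebra $\mathfrak g$, and let $t:G\to\mathbb R$ be a continuous homomorphism. Let $X_1,\dots,X_m,Y$ be left-invariant vector fields that generate $\mathfrak g$, with $X_jt=0$ and $Yt=-1$. Put
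$$A=\sum_{j=1}^mX_j^2+Y .$$
A *solution* is a solution of $Au=0$. Left translations preserve solutions. For $T\le\infty$, let $\mathcal H_T$ be the cone of nonnegative solutions on $\{t<T\}$. A nonzero $u\in\mathcal H_T$ is *extremal* if every $v\in\mathcal H_T$ with $v\le u$ is a multiple of $u$.

Let $N=\ker t$, with Lie algebra $\mathfrak n$, and let $D=\operatorname{ad}Y|_{\mathfrak n}$. Every $g\in G$ is uniquely $ne^{sY}$ with $n\in N$ and $s=-t(g)$. The vectors $D^iX_j$ generate $\mathfrak n$.

A path is *admissible* if $\gamma'=\sum_j\omega_jX_j+Y$ with a piecewise constant control $\omega$. Let $R$ be the semigroup of endpoints of admissible paths of positive duration starting at $o$. We call $A$ *controllable* if $R=\{t<0\}$.

Every operator $\partial_t-\sum X_j^2-X_0$ satisfying hypotheses (H0) and (H1) of Kogoj, Pinchover and Polidoro [KPP] has the form $-A$, with $Y=X_0-\partial_t$. Their hypothesis (H2) asks that some path with constant control immediately enter the interior of the set attainable within a bounded domain. We do not assume it.

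### Previous results

The separation principle of [KPP, Theorem 1.4] says that extremal solutions are eigenfunctions of right translation along the path in (H2). It assumes that these right translations preserve solutions, which fails already for the Kolmogorov operator. For sub-Laplacians on Carnot groups, without drift, [KPP, Theorem 3.4] deduces that all extremal solutions are exponentials.

Such arguments go back to Margulis [Ma], who treated irreducible random walks on nilpotent groups. Without irreducibility, Benoist [Be] found extremal functions that are not characters already on the discrete Heisenberg group. The recent Liouville theorems of Bénard–Frisch [BF] and Killick–Lee [KiL] concern bounded solutions.

With drift, Kogoj and Lanconelli [KL] proved a Liouville theorem for homogeneous controllable operators under polynomial growth in time. For hypoelliptic Ornstein–Uhlenbeck operators with drift matrix $B$, Priola and Zabczyk [PZ] showed that all bounded stationary solutions are constant exactly when $\operatorname{Re}\operatorname{spec}B\le0$. For nonnegative solutions there are results under growth conditions [Pr], and Kogoj, Lanconelli and Tralli [KLT] settled the case of purely imaginary spectrum.

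Uniqueness for the positive Cauchy problem is known without drift and for the Mumford operator [KPP], for Kolmogorov operators [Po], and for a class of dilation-invariant operators [Ci]. The open problems in [KPP, §9.3] include strict positivity of nonzero elements of $\mathcal H_T$ (Problem 1) and a Liouville theorem with drift (Problem 5).

### New results

The first results assume:

**(Nil)** $N$ is simply connected and nilpotent, and the eigenvalues of $D$ on $\mathfrak n/[\mathfrak n,\mathfrak n]$ have nonnegative real parts.

This holds for *every* $A$ on a simply connected nilpotent group $G$.

Let $\Lambda$ be the space of $\ell\in\mathfrak n^*$ vanishing on $[\mathfrak n,\mathfrak n]$. We write $\ell(n)=\ell(\log n)$, which is a homomorphism on $N$. Put
$$q_\ell(r)=\sum_j\ell(e^{rD}X_j)^2,\qquad \Phi_\ell(ne^{sY})=\exp\Big(\ell(n)-\int_0^sq_\ell(r)\,dr\Big).$$
Since $X_j\Phi_\ell=\ell(e^{sD}X_j)\Phi_\ell$ and $Y=\partial_s$, each $\Phi_\ell$ is a solution.

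**Theorem 1 (separation principle).** *Assume (Nil), and let $u\in\mathcal H_T$ be extremal. Then exactly one of the following holds.*

(a) *$u=c\,\Phi_\ell$ for some $c>0$ and $\ell\in\Lambda$.*

(b) *There is $Z\in[\mathfrak n,\mathfrak n]$ such that $u(e^{rZ}g)=e^ru(g)$ for all $r\in\mathbb R$ and all $g$.*

Case (b) occurs. For example, $\exp(-y-t-x^2/2)$ solves $u_t=u_{xx}+xu_w+x^2u_y$, the equation of [KPP, Example 9.2]. It is not a mixture of solutions of type (a), because $\partial_y\in[\mathfrak n,\mathfrak n]$.

**Theorem 2 (representation).** *Assume (Nil). For $u\in\mathcal H_T$ the following are equivalent.*

(i) *For every compact $K\subset\{t<T\}$ and every $\varepsilon>0$, $\sup_{g\in K}u(e^Zg)=O(e^{\varepsilon|Z|})$ for $Z\in[\mathfrak n,\mathfrak n]$.*

(ii) *$u$ is invariant under $[N,N]$.*

(iii) *$u=\int_\Lambda\Phi_\ell\,d\mu(\ell)$ for a positive Borel measure $\mu$.*

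*The measure $\mu$ is unique, and every $\Phi_\ell$ is extremal.*

The spectral condition in (Nil) is necessary. If it fails, then $q_\ell$ is integrable at $+\infty$ for some $\ell\ne0$. The solution $1+\cos(\ell(n))\exp(-\int_s^\infty q_\ell)$ then satisfies (ii) but not (iii).

The growth condition can often be dropped. Consider the following hypothesis.

**(Dil)** $G$ is simply connected, and for all $\alpha,\beta>0$ it has an automorphism $\delta_{\alpha,\beta}$ with $X_j\mapsto\alpha X_j$ and $Y\mapsto\beta Y$.

Under (Dil), $\mathfrak g$ is bigraded and hence nilpotent, so (Nil) holds.

**Theorem 3.** *Assume (Dil). Every $u\in\mathcal H_T$ is a mixture of the $\Phi_\ell$ if and only if $A$ is controllable.*

This contains [KPP, Theorem 3.4]. It also determines all nonnegative ancient solutions for the linked operator $\partial_t-\Delta_{\mathbb G}-x_1\partial_w$ proposed in [KPP, Example 9.1], with $\mathbb G$ any Carnot group. That operator is controllable: steer the Carnot variables first, then correct $w$ by a back-and-forth motion along $X_1$.

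**Corollary 4.** *Assume (Nil), and let $u\in\mathcal H_T$ satisfy (i). Condition (i) is automatic if $N$ is abelian, or if (Dil) holds and $A$ is controllable. Then $u$ is constant in each of the following cases.*

1. *The function $s\mapsto u(e^{sY})$ takes the same value at two points.*
2. *$G$ is nilpotent, $T=\infty$, and $u(e^{-sY})=O(e^{\varepsilon s})$ as $s\to\infty$ for every $\varepsilon>0$.*

Part 2 solves Problem 5 of [KPP] for these classes. For an Ornstein–Uhlenbeck operator we have $N=\mathbb R^d$, $D=-B$ and $e^{sY}=(0,-s)$. Part 1 therefore shows that **every nonnegative stationary solution is constant whenever $\operatorname{Re}\operatorname{spec}B\le0$**. This extends [KLT] to the full range allowed by [PZ].

For $u_t=\Delta_xu+x\cdot\nabla_yu$, the extremal solutions are the positive multiples of
$$\exp\big(a\cdot x+b\cdot(y+tx)+|a|^2t+a\cdot b\,t^2+|b|^2t^3/3\big),\qquad a,b\in\mathbb R^m .$$
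This corrects Proposition 8.1 and Corollary 8.2 of the arXiv version of [KPP], which omit the solutions with $b\ne0$.

The uniqueness theorem needs no nilpotency, dilations or controllability. Let $|n|_N$ be the distance from $o$ in a left-invariant Riemannian metric on $N$.

**Theorem 5.** *Suppose that*
$$\|\operatorname{Ad}(n)Y\|\le C(1+|n|_N)^2\qquad(n\in N).\tag{Quad}$$
*Then a nonnegative solution on $\{0<t<T\}$ that is continuous up to $\{t=0\}$ is determined by its initial values.*

Condition (Quad) holds for the Mumford operator, where $\operatorname{Ad}(n)Y$ is bounded. It also holds whenever $[\mathfrak n,[\mathfrak n,[\mathfrak n,Y]]]=0$, because the iterated-integral expansion of $\operatorname{Ad}(n)Y$ along a path then stops at order two. This covers all operators without drift, all $G$ of step at most 3, and all drifts when $N$ has step at most 2. In particular it contains the driftless, Mumford and Kolmogorov uniqueness theorems of [KPP].

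**Theorem 6.** *The operator $\partial_t-\partial_x^2-\sum_{j=1}^4x^j\partial_{y_j}$ on $\mathbb R^6$ satisfies (H0), (H1) and (H2) of [KPP], with a nilpotent group of step 5. It has a nonzero nonnegative solution on $\mathbb R^6$ that vanishes for $t\le0$.*

So Problem 1 of [KPP] has a negative answer, and the exponent 2 in (Quad) cannot be replaced by 4. We do not decide uniqueness in step 4.

## 2. Preliminaries

We use two standard consequences of Hörmander's theorem [Hö].

**Compactness.** On the space of solutions in an open set, the $L^1_{\rm loc}$ and $C^\infty$ topologies coincide, by the open mapping theorem. Thus families of solutions bounded in $L^1_{\rm loc}$ are relatively compact.

Given a nonzero $u\in\mathcal H_T$, choose a continuous $w>0$ with $\int wu=1$. The convex set $\{v\in\mathcal H_T:\int wv\le1\}$ is compact and metrizable, and its nonzero extreme points are extremal solutions. Choquet's theorem gives
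$$u=\int v\,d\pi(v),\qquad \pi\text{ carried by extremal solutions}.\tag{1}$$

**The diffusion.** Let $W$ be standard Brownian motion in $\mathbb R^m$, with law $P$. Let
$$d\xi=\sqrt2\sum_jX_j(\xi)\circ dW^j+Y(\xi)\,ds,\qquad\xi_0=o .$$
This left-invariant diffusion does not explode, and $u(g\xi_s)$ is a local martingale for every solution $u$. We have $\xi_s=n_se^{sY}$, where
$$n_s^{-1}\circ dn_s=\sqrt2\sum_je^{sD}X_j\circ dW^j_s .$$
The increment $n_{r,s}=n_r^{-1}n_s$ depends only on the increments of $W$ on $[r,s]$, and it has a smooth density. For bounded Borel $f$ on $\{t=\tau\}$, the function
$$P^\tau f(g)=\mathbb E f(g\xi_{t(g)-\tau})$$
is a solution on $\{t>\tau\}$. By monotone convergence and compactness, the same holds for $f\ge0$ wherever $P^\tau f$ is locally bounded.

**Lemma 7.** *Let $u\ge0$ be continuous on $\{\tau\le t<T\}$ and a solution for $t>\tau$. Then $u-P^\tau u$, extended by zero to $\{t\le\tau\}$, belongs to $\mathcal H_T$. If $u\in\mathcal H_T$ is extremal and not identically zero on $\{t\le\tau\}$, then $u=P^\tau u$ on $\{\tau<t<T\}$.*

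*Proof.* Fatou's lemma gives $P^\tau u\le u$. It also gives $\liminf_{g\to g_0}P^\tau u(g)\ge u(g_0)$ when $t(g_0)=\tau$. So the extension is continuous and nonnegative. The $X_j$ are tangent to $\{t=\tau\}$ and $Y$ has order one. A cutoff in $t$ therefore shows that the extension is a distributional solution, hence a smooth one. If $u$ is extremal, the extension equals $cu$, and looking at $\{t\le\tau\}$ gives $c=0$. ∎

Let $\mathcal P_k$ be the span of products of iterated Stratonovich integrals with smooth deterministic weights and total order at most $k$ in $dW$. The next lemma is a variant of the dimension-free Remez inequality of Nazarov, Sodin and Volberg [NSV]. We prove it using the Gaussian rotation device of Maurey and Pisier.

**Lemma 8.** *For each $k\ge1$ there is $\varepsilon\in(0,1)$ such that every $f\in\mathcal P_k$ satisfies*
$$P(|f|\le\varepsilon)\,P(|f|>1)\le\tfrac14P(|f|\le1).$$

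*Proof.* Let $F$ be a real trigonometric polynomial of degree at most $k$ with $\max|F|>1$. Write $|F(\theta)|=c\prod_j|e^{i\theta}-\zeta_j|$, with at most $2k$ factors. Let $I$ be a component of $\{|F|\le1\}$ of positive length. At an endpoint $\theta_0$ of $I$ we have $|F(\theta_0)|=1$.

Put $a=1/(16\pi k)$. Outside a set of measure at most $2k\cdot2\pi a|I|=|I|/4$, all factors are at least $a|I|$. For such $\theta\in I$,
$$|e^{i\theta_0}-\zeta_j|\le(1+1/a)|e^{i\theta}-\zeta_j|\quad\text{for all }j,$$
so $|F(\theta)|\ge(1+1/a)^{-2k}$. Fix $0<\varepsilon<(1+1/a)^{-2k}$. Summing over the components gives
$$|\{|F|\le\varepsilon\}|\le\tfrac14|\{|F|\le1\}| .$$

Now let $W'$ be an independent copy of $W$. By multilinearity, $F(\theta)=f(W\cos\theta+W'\sin\theta)$ has a version that is a trigonometric polynomial of degree at most $k$. For each $\theta$, the variables $F(\theta)$ and $F(\theta+\pi/2)$ are independent copies of $f$. Hence
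$$2\pi P(|f|\le\varepsilon)P(|f|>1)\le\mathbb E\big[\,|\{|F|\le\varepsilon\}|\,;\ \max|F|>1\big]\le\tfrac14\mathbb E|\{|F|\le1\}| .$$
The last term equals $\frac14\cdot2\pi P(|f|\le1)$. ∎

## 3. Proof of Theorem 1

The alternatives exclude each other. Both are stable under left translations, so we may assume $u(o)>0$. Write $u_s(n)=u(ne^{sY})$, and put
$$S=\sup\{s:u_s\not\equiv0\}\in(0,\infty].$$
If $S<\infty$, then $u_s\to0$ locally uniformly as $s\uparrow S$. By Lemma 7, $(u_s(nn_s))_{0\le s<S}$ is a martingale for every $n\in N$.

Steps 1 and 2 show that, for the diffusion conditioned by $u$, the driving path determines the starting point modulo a subgroup $H$. They adapt the idea of cocycle reduction for ergodic Radon measures, due to Sarig [Sa] and Raugi [Ra]. Step 3 uses Lemma 8 to show that $H=N$ unless (b) holds.

### Step 1. A zero-one law

Let $\Omega$ be the space of continuous paths $\omega:[0,S)\to\mathbb R^m$ with $\omega(0)=0$, with its natural filtration $\mathcal F_s$. By the martingale property and Kolmogorov's extension theorem, there is a measure $M$ on $N\times\Omega$ such that
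$$dM=u_s(nn_s(\omega))\,dn\,dP(\omega)\quad\text{on }\mathcal B(N)\otimes\mathcal F_s,\quad s<S.$$
Here $dn$ is Haar measure, which is bi-invariant.

Put $x_s=nn_s(\omega)$, and let $\omega^s$ denote the increments of $\omega$ after time $s$. For $s'>s$ we have $x_{s'}=x_sn_{s,s'}$. The substitution $n\mapsto x_s$ therefore shows that, in the coordinates $(\omega|_{[0,s]},(x_s,\omega^s))$,
$$M=P\otimes M^s,\tag{2}$$
where the $x_s$-marginal of $M^s$ is $u_s(x)\,dx$.

Call a measurable map on $N\times\Omega$ a *tail map* if, for each $s<S$, it agrees $M$-a.e. with a measurable function of $(x_s,\omega^s)$.

*Claim: every tail map with values in a standard Borel space is $M$-a.e. constant.*

It suffices to treat a tail function $0\le\varphi\le1$. The measure $\varphi M$ also has the product form (2). So on $\mathcal B(N)\otimes\mathcal F_s$ it has density $v_s(nn_s)$ with respect to $dn\,dP$, where $0\le v_s\le u_s$. Consistency gives $v_r(x)=\mathbb Ev_s(xn_{r,s})$ for a.e. $x$ when $r<s$.

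Regard $v_s$ as a function on $\{t=-s\}$. By the Markov property, the solutions $P^{-s}v_s\le u$ agree on their common domains. They define a solution $0\le v\le u$ on $\{-S<t<T\}$. If $S<\infty$, then $v$ tends to zero at $\{t=-S\}$, and we extend it by zero using Lemma 7. Extremality gives $v=cu$. Thus $\varphi M=cM$ on every $\mathcal B(N)\otimes\mathcal F_s$, and $\varphi=c$ a.e. This proves the claim.

### Step 2. The subgroup $H$

Choose a continuous $w>0$ on $N$ with $\int wu_0=1$. Disintegrating the probability measure $wM$ over $\Omega$ and dividing by $w$, we obtain
$$M(dn,d\omega)=M_\omega(dn)\,\nu(d\omega),$$
where the $M_\omega$ are nonzero Radon measures on $N$. Such a disintegration is unique up to scalar factors depending on $\omega$. Disintegrate $M^s$ over $\omega^s$ in the same way.

Write $\rho\cdot n$ for the image of a measure $\rho$ under $x\mapsto xn$, and write $\propto$ for proportionality. By (2) and uniqueness, $M_\omega\propto M^s_{\omega^s}\cdot n_s^{-1}$ for $\nu$-a.e. $\omega$. Hence
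$$M_\omega\cdot n^{-1}\propto M^s_{\omega^s}\cdot x_s^{-1}.$$
The proportionality class of $M_\omega\cdot n^{-1}$ is therefore a tail map. These classes form a standard Borel space: normalize each measure on the first ball of integer radius that it charges. By Step 1 there is a fixed nonzero Radon measure $\rho$ with
$$M_\omega\propto\rho\cdot n\qquad\text{for $M$-a.e. }(n,\omega).\tag{3}$$

Let $H=\{h\in N:\rho\cdot h\propto\rho\}$. This is a closed subgroup, and the proportionality factor is a continuous character of $H$. If (3) holds for both $(n,\omega)$ and $(n',\omega)$, then $n'\in Hn$. Consequently
$$\text{for $\nu$-a.e. }\omega,\ M_\omega\text{ is carried by a single coset }Hn,\tag{4}$$
and $\rho$ is carried by $H$.

Being relatively invariant, $\rho$ equals $\chi(h)\,dh$ for a positive character $\chi$ of the unimodular group $H$. By (3), the image of $M_\omega$ under $n\mapsto hn$ is $\chi(h)^{-1}M_\omega$ for $h\in H$. The same then holds for $M$. Comparing densities gives $u_s(hn)=\chi(h)u_s(n)$ for $0\le s<S$. By Lemma 7 this extends to the whole domain:
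$$u(hg)=\chi(h)u(g)\qquad(h\in H,\ t(g)<T).\tag{5}$$

### Step 3. Either (b) holds or $H=N$

Let $H^0$ be the identity component of $H$, with Lie algebra $\mathfrak h$. If $d\log\chi$ does not vanish on $\mathfrak h\cap[\mathfrak n,\mathfrak n]$, then (5) gives (b).

Otherwise $d\log\chi$ extends to some $\ell\in\Lambda$, and $v=u/\Phi_\ell$ is invariant under left translation by $H^0$. If $H^0=N$, then $v$ depends only on $t$. The equation gives $Yv=0$, and (a) follows. We now assume $H^0\ne N$ and derive a contradiction.

Use Malcev coordinates [CG, §1.2]. There is a polynomial map $\sigma:\mathbb R^d\to N$, with $\sigma(0)=o$, such that $(h,y)\mapsto h\sigma(y)$ is a diffeomorphism $H^0\times\mathbb R^d\to N$ carrying $dh\,dy$ to $dn$. The right action $y\cdot n$ of $N$ on $\mathbb R^d=H^0\backslash N$ is polynomial and preserves $dy$. Write $v_s(y)=v(\sigma(y)e^{sY})$.

Let $Q$ have density $\Phi_\ell(\xi_s)$ with respect to $P$ on $\mathcal F_s$. By the Cameron–Martin theorem, $Q$ is the law of Brownian motion with a smooth deterministic drift.

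Fix a compact $C\subset H^0$ of Haar measure one. For bounded Borel $B\subset\mathbb R^d$, define a finite measure on $\Omega$ by
$$\mu_B(F)=\int_{C\sigma(B)\times F}e^{-\ell(n)}\,dM .$$
For $F\in\mathcal F_s$, the definition of $M$ and the substitution $x=y\cdot n_s$ give
$$\mu_B(F)=\int_B\mathbb E_Q[\mathbf 1_F\,v_s(y\cdot n_s)]\,dy=\int_{\mathbb R^d}v_s(x)\,Q\big(F\cap\{x\cdot n_s^{-1}\in B\}\big)\,dx.\tag{6}$$

Take $B=\{|y|^2\le\delta\}$, with $\delta$ so small that $y\mapsto H\sigma(y)$ is injective on $B$. This is possible because $H^0$ is open in $H$.

Since $N$ is nilpotent, the coordinates of $n_{r,s}$ are combinations of iterated integrals of bounded order. So under $Q$, conditionally on $\mathcal F_r$, the variable $|x\cdot n_s^{-1}|^2/\delta$ belongs to $\mathcal P_k$, with $k$ independent of $x$, $r$, $s$ and $n_r$. Let $\varepsilon$ be given by Lemma 8, and put $B'=\{|y|^2\le\varepsilon\delta\}$.

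By (4), almost every $M_\omega$ charges at most one of the sets $C\sigma(B')$ and $C\sigma(B\setminus B')$. Thus $\mu_{B'}$ and $\mu_{B\setminus B'}$ are mutually singular. Also $\mu_{B'}\ne0$, because $u(o)>0$. Approximating a separating set by cylinder sets, we find $r<S$ and $F\in\mathcal F_r$ with
$$\mu_{B'}(F)>\tfrac12\mu_B(F).\tag{7}$$
Shrinking $F$ slightly, we may assume that $n_r$ lies in a compact set $K_1$ on $F$.

For $s\in(r,S)$ put
$$p'_s(x)=Q(x\cdot n_s^{-1}\in B'\mid\mathcal F_r),\qquad p_s(x)=Q(x\cdot n_s^{-1}\in B\mid\mathcal F_r).$$
Lemma 8 gives $p'_s(1-p_s)\le p_s/4$. Hence $p'_s\le\frac12p_s+\mathbf 1_{\{p_s>1/2\}}$, and (6) yields
$$\mu_{B'}(F)\le\tfrac12\mu_B(F)+\int v_s(x)\,Q\big(F\cap\{p_s(x)>\tfrac12\}\big)\,dx.\tag{8}$$
We show that the last term tends to zero as $s\uparrow S$, which contradicts (7).

*Case $S=\infty$.* A proper subalgebra of a nilpotent algebra cannot surject onto its abelianization. So some nonzero $\ell'\in\Lambda$ vanishes on $\mathfrak h$. It defines a function on $H^0\backslash N$ that is bounded on $B$. Given $\mathcal F_r$, the variable $\ell'(x\cdot n_s^{-1})$ is Gaussian with variance $2\int_r^sq_{\ell'}$.

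The functions $\tau\mapsto\ell'(e^{\tau D}X_j)$ are exponential polynomials whose exponents have nonnegative real parts. They do not all vanish, because the $D^iX_j$ generate $\mathfrak n$. The variance therefore tends to infinity, and $p_s\to0$ uniformly in $x$ and $\omega$. The last term of (8) vanishes for large $s$.

*Case $S<\infty$.* Under $Q$ the diffusion is continuous on all of $[0,S]$. Choose a compact $K_2\subset N$ with $Q(n_{r,s}\in K_2)>\frac12$ for all $s\in[r,S]$. If $p_s(x)>\frac12$ at some point of $F$, then the events $\{n_{r,s}\in K_2\}$ and $\{x\cdot n_s^{-1}\in B\}$ intersect, so $x\in B\cdot K_1K_2$. On this compact set $v_s\to0$ uniformly. So the last term of (8) tends to zero. ∎

## 4. Proofs of Theorem 2 and Corollary 4

*Proof of Theorem 2.* The implications (iii)⇒(ii)⇒(i) are immediate. Assume (i), and decompose $u$ as in (1). For compact $K$ put $I_{v,K}(Z)=\int_Kv(e^Zg)\,dg$. By (i) and Fubini's theorem, $\pi$-a.e. $v$ satisfies
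$$\int_{[\mathfrak n,\mathfrak n]}I_{v,K}(Z)\,e^{-\varepsilon|Z|}\,dZ<\infty\tag{9}$$
for all compact $K$ and all $\varepsilon>0$.

Suppose that such a $v$ satisfies (b) with a vector $Z_0$. Choose $K$ and $c,\eta>0$ so that $I_{v,K}(Z')\ge c$ for $|Z'|\le\eta$. The group law is polynomial. So there is $p$ such that, for large $r$, the condition $|Z-rZ_0|\le r^{-p}$ implies $e^Z=e^{rZ_0}e^{Z'}$ with $|Z'|\le\eta$. Thus $I_{v,K}\ge ce^r$ on the ball of radius $r^{-p}$ about $rZ_0$. This contradicts (9) when $\varepsilon|Z_0|<1$.

By Theorem 1, $\pi$-a.e. $v$ is of type (a), which proves (iii). Uniqueness of $\mu$ follows from uniqueness for the Laplace transform on one time slice.

Finally, let $v\in\mathcal H_T$ with $v\le\Phi_\ell$. Both $v$ and $\Phi_\ell-v$ satisfy (i), and their measures add up to the point mass at $\ell$. So $v$ is a multiple of $\Phi_\ell$. ∎

*Proof of Corollary 4.* We have
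$$u(e^{sY})=\int\exp\Big(-\int_0^sq_\ell\Big)\,d\mu(\ell).$$
For $\ell\ne0$, the function $q_\ell$ is analytic, nonnegative and not identically zero. So $u(e^{sY})$ is strictly decreasing unless $\mu$ is concentrated at $0$. This proves part 1.

If $G$ is nilpotent, then $q_\ell$ is a polynomial, and $\liminf_{s\to\infty}s^{-1}\int_{-s}^0q_\ell>0$ for $\ell\ne0$. Any mass of $\mu$ outside $0$ then forces $u(e^{-sY})$ to grow at least exponentially. This proves part 2. ∎

## 5. Proof of Theorem 3

We need two auxiliary facts.

**Harnack inequality.** Kogoj and Polidoro [KP] proved the following. Let $\mathcal O\ni o$ be bounded and open, and let $K$ be a compact subset of the interior of the set reached from $o$ by admissible paths in $\mathcal O$. Then every nonnegative solution on $\mathcal O$ satisfies
$$\sup_Ku\le C\,u(o).\tag{10}$$

Every compact $K\subset\operatorname{Int}R$ qualifies, for some bounded $\mathcal O\subset\{t<1\}$. Indeed, by Krener's theorem [Kr], $o$ lies in the closure of an open set $O$ reached within a small ball. Given $g\in\operatorname{Int}R$, choose $b\in O$ with $gb^{-1}\in R$. Then the neighbourhood $gb^{-1}O$ of $g$ is reached within a bounded set. Finitely many such neighbourhoods cover $K$.

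**Bounded energy.** The *energy* of an admissible path is $\int|\omega|^2$. If $A$ is controllable, then every compact subset of $\{t=-1\}$ is reached with bounded energy.

To see this, note that the controls on $[0,\frac12]$ with at most $k$ pieces and size at most $k$ have a compact set of endpoints. By Baire's theorem, one of these sets contains a nonempty open subset $O$ of $\{t=-\frac12\}$. Given $g$ with $t(g)=-1$, choose $b\in O$ and first follow a fixed path to $gb^{-1}$. This reaches the neighbourhood $gb^{-1}O$ of $g$ with bounded energy.

### Controllability implies the representation

By (1) and Theorem 1, it suffices to exclude a nonzero $u\in\mathcal H_T$ satisfying (b). After a translation and a dilation $\delta_{\alpha,\alpha^2}$, we may assume that $T>1$ and $u\not\equiv0$ on $\{t<-1\}$.

Consider an admissible path from $o$ of duration $s$ and energy $\mathcal E$. Cut it into at most $s+\mathcal E+1$ pieces, each of duration and energy at most one. The increment over a piece of duration $\tau$ is $\delta_{\sqrt\tau,\tau}(k)$, where $k$ is reached in time one with energy at most one. Such points $k$ lie in a fixed compact subset of $\{t=-1\}\subset\operatorname{Int}R$. Apply (10) to $u(g\,\delta_{\sqrt\tau,\tau}(\cdot))$, where $g$ is the start of the piece. This bounds $u$ at the end of the path by $C^{s+\mathcal E+1}u(o)$.

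Choose a Euclidean norm on $\mathfrak n$ making the bigrading orthogonal. Put $\|n\|=\sum_k|Z_k|^{1/k}$, where $Z_k$ is the part of $\log n$ of degree $k$ in the $X_j$. Then
$$\|nn'\|\le C(\|n\|+\|n'\|),\qquad\|\delta_{\alpha,\beta}n\|\le\alpha\|n\|\quad(\beta\le1).$$

Let $s\ge1$ and $\alpha=1+\|n\|$. Then $ne^{sY}=\delta_{\alpha,s}(n'e^Y)$ with $\|n'\|\le1$, and $\delta_{\alpha,s}$ multiplies energy by $\alpha^2/s$. It follows that
$$u(ne^{sY})\le u(o)\exp\big(Cs+C\|n\|^2/s\big)\qquad(s\ge1).\tag{11}$$

The vector $Z\in[\mathfrak n,\mathfrak n]$ in (b) has only components of degree at least two, so $\|e^{rZ}\|^2=O(r)$ as $r\to\infty$. Apply (11) to $e^{rZ}n$ and let $r\to\infty$. By (b), $u(ne^{sY})=0$ for all $n$ once $s$ is large. Let $s_0>1$ be the least number such that $u=0$ on $\{t\le-s_0\}$.

Let $g=xe^{(s_0-\tau)Y}$, with $x\in N$ and $0<\tau<\min(1,s_0-1)$. Conjugation by $e^{sY}$ commutes with $\delta_{\alpha,1}$, so it changes $\|\cdot\|$ by a bounded factor for $0\le s\le s_0$. Thus (11) gives
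$$\sup_{r\le\tau}u(g\xi_r)\le C_x\exp\Big(C'\sup_{r\le\tau}\|n_r\|^2\Big),$$
with $C'$ independent of $x$ and $\tau$.

By scaling, $\sup_{r\le\tau}\|n_r\|^2$ is stochastically dominated by $\tau\sup_{r\le1}\|n_r\|^2$. The degree-$k$ part of $\log n_r$ is a Wiener polynomial of degree at most $k$. By Borell's integrability theorem for Banach-valued chaos [LT, §3.2], $\sup_{r\le1}\|n_r\|^2$ has a finite exponential moment.

So for all small $\tau$, independently of $x$, the process $u(g\xi_r)$ is a true martingale on $[0,\tau]$. Then $u(g)=\mathbb Eu(g\xi_\tau)=0$. This contradicts the choice of $s_0$.

### The representation fails without controllability

The system on $G/[N,N]$ is linear, and it is controllable by Kalman's criterion. Choose a chain of bigraded ideals of $\mathfrak g$ from $[\mathfrak n,\mathfrak n]$ to $0$ with one-dimensional steps. Solutions on a quotient lift to $G$. So we may assume that there is a central bihomogeneous $Z\in[\mathfrak n,\mathfrak n]$ such that $G/e^{\mathbb RZ}$ is controllable and $G$ is not.

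Suppose that $R$ contained elements $e^{rZ+sY}$ with both signs of $r$. By dilation it would contain them for all $r\in\mathbb R$ and $s>0$. We could then correct the central coordinate of any endpoint in arbitrarily short time, and $G$ would be controllable. Hence, after possibly changing the sign of $Z$,
$$e^{rZ+sY}\in R\ \Longrightarrow\ r\ge0.\tag{12}$$

Let $J=\exp(\mathbb RZ+\mathbb RY)$. Choose a linear form $\lambda$ on $\mathfrak n$ with $\lambda(Z)=1$, and put $y(e^{sY}n)=\lambda(\log n)$. Then $y(e^{rZ+sY}g)=r+y(g)$. We claim that, for each compact $K\subset J\backslash G$,
$$y(gk)\ge y(g)-C_K\qquad\text{if }k\in R\text{ and }Jg,\,Jgk\in K.\tag{13}$$

By the bounded energy property in $G/e^{\mathbb RZ}$, there are $k_1,k_2\in R$ with $Jk_1=Jg$ and $gkk_2\in J$, lying in a bounded set that depends only on $K$. Inequality (13) is unchanged when $g$ is multiplied on the left by an element of $J$, so we may take $g=k_1$. Then $gkk_2\in R\cap J$, and (12) gives
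$$y(gk)=y(gkk_2)+y(k_2^{-1})\ge y(k_2^{-1}).$$
This proves (13). It extends to $k\in\overline R$ by continuity.

Choose nonzero functions $0\le f_i\in C_c^\infty(J\backslash G)$ whose supports go to infinity. Put
$$u_i(g)=\mathbb E\int_0^\infty(e^{t-y}f_i)(g\xi_s)\,ds .$$
By the Stroock–Varadhan support theorem, $\xi_s\in\overline R$ almost surely. So (13) shows that $u_i$ is locally bounded. The support theorem also gives $u_i(o)>0$, since $R$ projects onto $J\backslash G$. Moreover,
$$Au_i=-e^{t-y}f_i,\qquad u_i(e^{rZ+sY}g)=e^{-r-s}u_i(g).$$

The set $\operatorname{Int}R$ is nonempty and stable under right multiplication by $R$, so it too projects onto $J\backslash G$. Every compact subset of $G$ is therefore covered by finitely many $J$-translates of compact subsets of $\operatorname{Int}R$. By (10), the functions $u_i/u_i(o)$ are uniformly bounded on each compact set for large $i$.

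A subsequence converges to a nonnegative solution $u$ on $G$ with $u(e^{rZ+sY})=e^{-r-s}$. It is not $[N,N]$-invariant on any set $\{t<T\}$. ∎

## 6. Proof of Theorem 5

The idea is that over a short time the drift acts as a small left translation. Averaging the solution over left translations makes this harmless.

Let $G_0$ be the connected Lie subgroup generated by the $X_j$, with its own Lie group topology. Let $B_\rho$ be its Carnot–Carathéodory ball of radius $\rho$ about $o$. Let $\beta$ solve
$$d\beta=\sqrt2\sum_jX_j(\beta)\circ dW^j,\qquad\beta_0=o,$$
with the same $W$ as $\xi$. Let $\tau=\tau_\rho$ be the exit time of $\beta$ from $B_\rho$.

**Lemma 9.** *There is $\rho_0\in(0,1]$ with the following property. For each $\eta>0$ there is $\delta\in(0,1)$ such that, for all $\rho\le\rho_0$ and all bounded Borel $f\ge0$,*
$$\mathbb E[f(\beta_\tau);\tau\le\delta\rho^2]\le\eta\,\mathbb E[f(\beta_\tau);\tau\le\rho^2].$$

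*Proof.* The function $\varphi(x,s)=\mathbb E_x[f(\beta_\tau);\tau\le s]$ solves $\partial_s\varphi=\sum X_j^2\varphi$ on $B_\rho\times\mathbb R$ and vanishes for $s\le0$. The scale-invariant local parabolic Harnack inequality for sub-Laplacians [VSC, SC] gives
$$\sup_{B_{\rho/2}\times[-\rho^2/2,\,\rho^2/2]}\varphi\le C\varphi(o,\rho^2)\qquad(\rho\le\rho_0).$$
The Hölder estimate that follows from Harnack's inequality then gives
$$\varphi(o,\delta\rho^2)=\varphi(o,\delta\rho^2)-\varphi(o,0)\le C\delta^\gamma\varphi(o,\rho^2)\qquad(\delta\le\tfrac14).$$
The constants $C$ and $\gamma>0$ are independent of $\rho$ and $f$. ∎

By Lemma 7, it suffices to show that any $u\in\mathcal H_T$ vanishing on $\{t\le0\}$ is zero. Indeed, every solution of the positive Cauchy problem then equals $P^0$ applied to its initial values.

Fix such a $u$ and a point $g$ with $0<t(g)<T$. Let $|a|$ denote the distance from $o$ in a left-invariant Riemannian metric on $G$. Choose $\kappa>0$ so that $|a|\le3\kappa$ implies $|t(a)|<\min(1,T-t(g))$. With $da$ a right Haar measure, put
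$$U_j(x)=\int_{|a|<j\kappa}u(ax)\,da,\qquad j=1,2,3 .$$
These are nonnegative solutions near $\{t\le t(g)\}$, and they vanish on $\{t\le-1\}$. They satisfy
$$U_j(ax)\le U_{j+1}(x)\qquad(|a|\le\kappa,\ j=1,2).\tag{14}$$

**One step.** Fix $\eta>0$, and take $\delta$ from Lemma 9. Suppose that $t(x)\le t(g)$, that $\rho\le\rho_0$, and that
$$\rho^2\sup_{b\in B_\rho}\|\operatorname{Ad}(xb)Y\|\le\kappa.\tag{15}$$

The product rule gives $\xi_s=\lambda_s\beta_s$, where $\lambda_0=o$ and $\lambda_s^{-1}\lambda_s'=\operatorname{Ad}(\beta_s)Y$. Hence $x\xi_s=a_sx\beta_s$, where $a_s=x\lambda_sx^{-1}$ satisfies $a_s^{-1}a_s'=\operatorname{Ad}(x\beta_s)Y$. By (15), $|a_s|=|a_s^{-1}|\le\kappa$ for $s\le\tau\wedge\rho^2$.

Using in turn (14), Lemma 9, (14) again and optional stopping, we get
$$\begin{aligned}\mathbb E[U_1(x\xi_\tau);\tau\le\delta\rho^2]&\le\mathbb E[U_2(x\beta_\tau);\tau\le\delta\rho^2]\le\eta\,\mathbb E[U_2(x\beta_\tau);\tau\le\rho^2]\\&\le\eta\,\mathbb E[U_3(x\xi_\tau);\tau\le\rho^2]\le\eta\,U_3(x).\end{aligned}\tag{16}$$
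If $t(x)\le-1$, the left side vanishes, so the resulting bound holds without (15).

**Iteration.** Let $\rho_k=ck^{-1/2}$, with $c\le\rho_0$ to be chosen. Take independent copies $(\xi^k,\beta^k)$ of $(\xi,\beta)$, and let $\tau_k$ be the exit time of $\beta^k$ from $B_{\rho_k}$. Put
$$\sigma_k=\tau_k\wedge\delta\rho_k^2,\qquad g_0=g,\qquad g_k=g_{k-1}\xi^k_{\sigma_k}.$$
Each step stays in a compact set, so $U_1(g_k)$ and $U_3(g_k)$ are martingales.

Suppose $t(g_{k-1})>-1$, and let $b\in B_{\rho_k}$. The factorization $\xi=\lambda\beta$ gives a path from $g$ to $g_{k-1}b$ inside the slab $\{-1\le t\le t(g)\}$, of length at most $C\sum_{i\le k}\rho_i\le2Cc\sqrt k$. On this slab the projection $ne^{sY}\mapsto n$ increases lengths by at most a constant factor. Also $\operatorname{Ad}(ne^{sY})Y=\operatorname{Ad}(n)Y$. Hence (Quad) gives
$$\rho_k^2\|\operatorname{Ad}(g_{k-1}b)Y\|\le C'\frac{c^2}{k}(1+c^2k)\le C'(c^2+c^4),$$
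where $C'$ is independent of $k$ and $c$. Choose $c$ so that the right side is at most $\kappa$.

Then (16) applies at every step. Taking expectations,
$$\mathbb E[U_1(g_k);\tau_k>\delta\rho_k^2]\ge U_1(g)-\eta U_3(g).$$
If $U_1(g_n)>0$, then $\sum_{k\le n}\sigma_k=t(g)-t(g_n)<t(g)+1$. The martingale property therefore gives
$$(t(g)+1)U_1(g)\ge\mathbb E\Big[U_1(g_n)\sum_{k\le n}\sigma_k\Big]=\sum_{k\le n}\mathbb E[U_1(g_k)\sigma_k]\ge\delta c^2\big(U_1(g)-\eta U_3(g)\big)\sum_{k\le n}\frac1k .$$
Letting $n\to\infty$ yields $U_1(g)\le\eta U_3(g)$. Since $\eta$ was arbitrary, $U_1(g)=0$. By continuity, $u(g)=0$. ∎

## 7. Proof of Theorem 6

Let $X=\partial_x$ and $Y=\sum_{j=1}^4x^j\partial_{y_j}-\partial_t$. With the convention $y_0'=-t'$, these fields are left-invariant for the group law
$$(x,y,t)(x',y',t')=\Big(x+x',\ \Big(y_j+\sum_{i=0}^j\tbinom ji x^{j-i}y_i'\Big)_{j=1}^4,\ t+t'\Big).$$
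The fields $X$ and $(\operatorname{ad}X)^kY$, $0\le k\le4$, are linearly independent everywhere. They span a nilpotent algebra of step 5. This gives (H0) and (H1).

For (H2), take the control $\omega\equiv1$, so that $x(r)=r$. A variation $\zeta(r)$ of $x(r)$ changes the spatial endpoint at time $s$, to first order, by
$$\Big(\zeta(s),\ \Big(\int_0^sjr^{j-1}\zeta(r)\,dr\Big)_{j=1}^4\Big).$$
These five functionals are linearly independent on piecewise linear $\zeta$ with $\zeta(0)=0$. Varying $s$ as well, the endpoint map is a submersion. So for $0<s\le1$, the point $e^{s(X+Y)}$ is interior to the set attainable within any bounded neighbourhood of this path. This is (H2).

The function $h=\exp(x^3/3-2y_1-y_4)$ is a solution, since $h_{xx}=(x^4+2x)h$ and $Yh=-(x^4+2x)h$. Along the diffusion, with $x_s=x+\sqrt2W_s$, Itô's formula gives
$$\frac{h(g\xi_s)}{h(g)}=\exp\Big(\sqrt2\int_0^sx_r^2\,dW_r-\int_0^sx_r^4\,dr\Big).$$
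Apply Girsanov's theorem up to the exit times of bounded intervals. It shows that $(P^0h/h)(x,y,t)$ is the probability that the solution of
$$d\tilde x_s=2\tilde x_s^2\,ds+\sqrt2\,dW_s,\qquad\tilde x_0=x,$$
has not exploded by time $t$.

Let $x>1$. The event $\{\sup_{s\le t}|\sqrt2W_s|\le1\}$ has positive probability. On it, $z_s=\tilde x_s-\sqrt2W_s-1$ satisfies $0<z_s\le\tilde x_s$, and hence $z'\ge2z^2$. So on this event explosion occurs before time $t$ whenever $x>1+1/(2t)$.

By Lemma 7, the function $h-P^0h$, extended by zero to $\{t\le0\}$, is a nonnegative solution on $\mathbb R^6$. We have shown that it is positive where $t>0$ and $x>1+1/(2t)$. ∎

The underlying mechanism is the non-uniqueness for heat equations with superquadratic potentials studied by Murata [Mu]. Here it is realized inside a left-invariant operator with no potential.

## References

- [Be] Y. Benoist, *Positive harmonic functions on the Heisenberg group I*, arXiv:1907.05041.
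- [BF] T. Bénard, J. Frisch, *Classification of Choquet–Deny Lie groups*, arXiv:2609.11731.
- [CG] L. Corwin, F. Greenleaf, *Representations of Nilpotent Lie Groups and Their Applications, Part I*, Cambridge University Press, 1990.
- [Ci] C. Cinti, *Uniqueness in the Cauchy problem for a class of hypoelliptic ultraparabolic operators*, Rend. Lincei Mat. Appl. 20 (2009), 145–158.
- [Hö] L. Hörmander, *Hypoelliptic second order differential equations*, Acta Math. 119 (1967).
- [KiL] S. Killick, D. Lee, *A Liouville theorem for Lévy operators on nilpotent and compact Lie groups*, arXiv:2611.19392.
- [KL] A. E. Kogoj, E. Lanconelli, *One-side Liouville theorems for a class of hypoelliptic ultraparabolic equations*, Contemp. Math. 368 (2005).
- [KLT] A. E. Kogoj, E. Lanconelli, G. Tralli, *One-side Liouville theorem for hypoelliptic Ornstein–Uhlenbeck operators having drifts with imaginary spectrum*, arXiv:2504.13673.
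- [KP] A. E. Kogoj, S. Polidoro, *Harnack inequality for hypoelliptic second order partial differential operators*, arXiv:1509.05245.
- [KPP] A. E. Kogoj, Y. Pinchover, S. Polidoro, *On Liouville-type theorems and the uniqueness of the positive Cauchy problem for a class of hypoelliptic operators*, J. Evol. Equ. 16 (2016), 905–943. Numbering follows arXiv:1404.0288.
- [Kr] A. J. Krener, *A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems*, SIAM J. Control 12 (1974).
- [LT] M. Ledoux, M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.
- [Ma] G. A. Margulis, *Positive harmonic functions on nilpotent groups*, Soviet Math. Dokl. 7 (1966).
- [Mu] M. Murata, *Non-uniqueness of the positive Cauchy problem for parabolic equations*, J. Differential Equations 123 (1995).
- [NSV] F. Nazarov, M. Sodin, A. Volberg, *The geometric Kannan–Lovász–Simonovits lemma, dimension-free estimates for the distribution of the values of polynomials, and the distribution of the zeros of random analytic functions*, St. Petersburg Math. J. 14 (2003).
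- [Po] S. Polidoro, *Uniqueness and representation theorems for solutions of Kolmogorov–Fokker–Planck equations*, Rend. Mat. Appl. 15 (1995).
- [Pr] E. Priola, *One-side Liouville theorems under an exponential growth condition for Kolmogorov operators*, arXiv:2405.03410.
- [PZ] E. Priola, J. Zabczyk, *Liouville theorems for non-local operators*, J. Funct. Anal. 216 (2004).
- [Ra] A. Raugi, *Mesures invariantes ergodiques pour des produits gauches*, Bull. Soc. Math. France 135 (2007).
- [Sa] O. Sarig, *Invariant Radon measures for horocycle flows on Abelian covers*, Invent. Math. 157 (2004).
- [SC] L. Saloff-Coste, *A note on Poincaré, Sobolev, and Harnack inequalities*, Internat. Math. Res. Notices (1992).
- [VSC] N. Varopoulos, L. Saloff-Coste, T. Coulhon, *Analysis and Geometry on Groups*, Cambridge University Press, 1992.
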